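# On the similarity of holomorphic matrices of finite order

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of J. Leiterer, holomorphic matrices on a Stein space which are $C^\infty$ similar are holomorphically similar. We ask how fast the conjugating matrix has to grow. On a smooth affine variety, we prove that continuously similar regular matrices with stable Jordan structure are conjugate by a holomorphic matrix of finite order. This follows from an Oka principle with growth conditions which is valid in every rank. In particular, topologically isomorphic algebraic vector bundles are isomorphic by a map of finite order, and every topological vector bundle on $\mathbb C^m\times(\mathbb C^*)^k$ has exactly one structure of finite order.

## 1. Introduction

Let $X\subset\mathbb C^N$ be a smooth affine algebraic variety. A matrix on $X$ is *regular* if its entries are polynomials.

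**1.1. Definition.** A holomorphic matrix $H$ on $X$ has **finite order** if $\log\|H(z)\|\le(2+|z|)^C$ for some $C$. Square matrices $A,B$ on $X$ are **similar with finite order** if $B=H^{-1}AH$, where $H$ and $H^{-1}$ have finite order.

R. Guralnick [Gu] showed that local holomorphic similarity implies global holomorphic similarity on open Riemann surfaces. J. Leiterer [Le] extended this to Stein curves. Using the Oka principle of Forster and Ramspott [FR], he also obtained the following.

**1.2. Theorem** ([Le]). *Holomorphic matrices on a Stein space which are $C^\infty$ similar are holomorphically similar.*

These results give no bound for the conjugating matrix. Even if $A$ and $B$ are regular, it cannot in general be chosen regular: consider an idempotent whose image is a nontrivial algebraic line bundle on an affine curve. The natural substitute is finite order.

Call $A$ **Jordan stable** if the number of its distinct eigenvalues, and the sizes of the Jordan blocks belonging to each of them, are locally constant.

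**1.3. Theorem.** *Let $A$ and $B$ be continuously similar on $X$. They are similar with finite order in each of the following cases.*

(i) *$A$ and $B$ are regular and Jordan stable.*

(ii) *$X=\mathbb C^m\times(\mathbb C^*)^k$, and $A,B$ have finite order and are pointwise diagonalizable with constant eigenvalues.*

For arbitrary matrices of finite order the conclusion fails, already on $\mathbb C$ (Section 8).

Behind Theorem 1.3 is a problem of P. Griffiths [Gri], the *Oka principle with growth conditions*: does Grauert's classification of vector bundles [Gra] hold on $X$ with objects of finite order? Cornalba and Griffiths [CG] proved this for line bundles. See Maican [Ma] for higher rank and for a comparison of several notions of finite order. We use the following notion.

**1.4. Definition.** A **bundle of finite order** is the image of an idempotent matrix of finite order. An isomorphism of such bundles has **finite order** if it and its inverse are given by matrices of finite order.

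A topological vector bundle on $X$ is **admissible** if it is the pull-back, under a regular map $X\to Y\times(\mathbb C^*)^k$, of a bundle whose restriction to $Y\times\{1\}$ is topologically isomorphic to an algebraic bundle. Here $k\ge0$ and $Y$ is any smooth affine variety.

**1.5. Theorem.** *Let $\mathcal E$ be an admissible bundle on $X$, of any rank.*

(a) *$\mathcal E$ is topologically isomorphic to a bundle of finite order.*

(b) *If $E,E'$ are two such bundles, then every continuous isomorphism $E\to E'$ is homotopic to an isomorphism of finite order.*

**1.6. Corollary.** *Algebraic vector bundles on a smooth affine variety which are topologically isomorphic admit an isomorphism of finite order.*

**1.7. Corollary.** *On $\mathbb C^m\times(\mathbb C^*)^k$, the classification of bundles of finite order coincides with the topological classification.*

The essential point is that there is no condition on the rank and no trivial summand is added. This is what the similarity problem requires. Corollary 1.7 includes many bundles with no algebraic structure. We do not settle Griffiths' problem for bundles which are not admissible, nor Theorem 1.3 (i) without Jordan stability.

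The proof rests on Runge theorems in which a bound $e^L$ for the data gives a bound $e^{L^C}$ for the result. Qualitative polynomial approximation is due to Forstnerič [Fo], following Gromov [Gro]. That method cuts a homotopy into small steps, and here it would need exponentially many. For matrix factorization with bounds in one variable, see Berndtsson and Rosay [BR].

We first approximate near totally real sets, where polynomial partitions of unity exist. We pass to polydiscs by Birkhoff factorization, and to analytic polyhedra by Oka's device of lifting to a graph [Ok] (Sections 3 and 4). In Section 5 we extend the result to automorphisms of nontrivial bundles. This uses the patching method of Quillen and Suslin [Qu, Su] and an ordered infinite product over the branches of a logarithm.

## 2. Notations

We write $SL_r=SL(r,\mathbb C)$, and $\mathbb D$ is the closed unit disc. Varieties may be assumed connected.

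**Estimates.** All estimates involve a parameter $L\ge2$. The letter $C$ denotes varying constants, independent of $L$. They may depend on the number of variables, the sizes of matrices, the number of functions defining a polyhedron, and fixed varieties and bundles.

Our hypotheses remain true when $L$ is increased. So we may assume that $L$ is large, and hence that $L^Ce^{-L}$ is small. For the same reason, an error $e^{-L}$ in a conclusion can be replaced by $e^{-L^C}$.

A map is **$L$-bounded** if it is holomorphic with norm at most $e^L$. A polynomial or Laurent polynomial has **complexity $L$** if its degree is at most $L$ and its coefficients are bounded by $e^L$. Sums and products of $L^C$ such polynomials, determinants of size $L^C$, and compositions of two of them have complexity $L^C$.

**Polyhedra.** A **box** is a product $B=K\times D_1\times\dots\times D_k$, where $K\subset\mathbb R^n\subset\mathbb C^n$ is compact and convex and the $D_j\subset\mathbb C$ are closed discs. Let $B_\delta$ be the product of the complex $\delta$-neighborhoods of the factors. The sets $\{0\}$ and $[0,1]$ are boxes without discs.

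A **polyhedron $\Pi$ of size $L$ with $q$ functions** consists of a box $B\subset\{|z|\le L\}$ and functions $f_1,\dots,f_q$. They define, for $0<\delta\le1/L$,
$$\Pi^0_\delta=B_\delta,\qquad \Pi^j_\delta=\{z\in\Pi^{j-1}_\delta:|f_j(z)|<1+\delta\},\qquad\Pi_\delta=\Pi^q_\delta .$$
We require $f_j$ to be holomorphic on $\Pi^{j-1}_{1/L}$ with $|f_j|\le L$. The sets $\Pi_\delta$ are pseudoconvex. By Cauchy's inequalities, $\Pi_\delta$ contains the $(\delta/L)^C$-neighborhood of $\Pi_{\delta/2}$.

"Near $\Pi$" means on $\Pi_\delta$ with $\delta=L^{-C}$, and "moderate" means $L^C$-bounded.

To **make a disc real** means to regard it as a subset of $\mathbb R^2\subset\mathbb C^2$ and to compose all functions with $\pi(x,y)=x+iy$. Making all discs real gives a polyhedron $\Pi^{\mathbb R}$ without discs, and $\pi(\Pi^{\mathbb R}_\delta)\subset\Pi_{2\delta}$.

**Bernstein polynomials.** Let $b_\alpha$ be the Bernstein basis polynomials of degree $k$ in each variable on $[-4L,4L]^n$, indexed by their nodes $\alpha$. They are nonnegative on the cube and their sum is $1$. Let $x_0\in[-2L,2L]^n$, and let $x$ be complex with $|x-x_0|\le\delta\le1/(Ck)$. The explicit formula for $b_\alpha$ and Hoeffding's inequality give
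$$b_\alpha(x)=(1+O(k\delta))\,b_\alpha(x_0),\qquad\sum_{|\alpha-x_0|\ge\eta}|b_\alpha(x)|\le Ce^{-k\eta^2/(CL^2)}.\tag{2.1}$$

**Bundles.** Bundles are images $E,E'$ of holomorphic idempotents $p,p'$, and a homomorphism $E\to E'$ is a matrix $G=p'Gp$. For isomorphisms, "$L$-bounded" also refers to the inverse. We write $SL(E)$ for the automorphisms of determinant $1$.

A section $g$ of $SL(E)$ is **$L$-contractible near $\Pi$** if there is an $L$-bounded section $H$ on $(\Pi\times[0,1])_{1/L}$ with $H(\cdot,0)=\mathrm{id}$ and $H(\cdot,1)=g$. "Contractible" means $L^C$-contractible.

For isomorphisms $G,G':E\to E'$ with the same determinant, we write
$$G'\approx_\varepsilon G\quad\text{if}\quad\|G'G^{-1}-p'\|\le\varepsilon .$$
For small $\varepsilon$, this relation is symmetric and transitive up to constant factors. *It is unchanged if both sides are multiplied on the right by a section of $SL(E)$, however large.*

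We use the $L^2$ existence theorem for $\bar\partial$ in Nakano positive bundles on pseudoconvex domains [De, Ch. VIII]. We also use the following consequence of Skoda's division theorem [Sk]. If finitely many holomorphic functions on a ball of radius $1/L$ satisfy $e^{-L}\le\sum|\varrho_i|^2\le e^L$, then $\sum\varrho_ic_i=1$ on the ball of half the radius, with $L^C$-bounded $c_i$.

## 3. Preparations concerning holomorphic matrices

**3.1. Lemma.** *Let $U\subset\{|z|<L\}$ be pseudoconvex. Let $\{U_i\}$ be an open covering such that the intersection of $U$ with any ball of radius $1/L$ lies in some $U_i$. Let $G_i:E\to E'$ be holomorphic isomorphisms on $U_i$ with $G_i\approx_\varepsilon G_j$ on the overlaps. Suppose $\|p'\|\le\mu$ and $\varepsilon\le(\mu L)^{-C}$.*

*Then, on $\{z\in U:\operatorname{dist}(z,\partial U)>1/L\}$, there is a holomorphic isomorphism $G$ with $G\approx_{\varepsilon'}G_i$ for all $i$, where $\varepsilon'=(\mu L)^C\varepsilon$.*

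*Proof.* The matrices $a_{ij}=G_iG_j^{-1}+I-p'$ form a cocycle within $\varepsilon$ of $I$. Consider the vector bundle which they define over the pseudoconvex set $\{\operatorname{dist}(z,\partial U)>1/2L\}$.

Patch the standard metrics and the standard basis vectors of the charts by a partition of unity whose first two derivatives are $O(L^C)$. This gives a metric with curvature $O(L^C\varepsilon)$, and smooth sections whose $\bar\partial$ is $O(L^C\varepsilon)$. After multiplying the metric by $e^{-|z|^2/L^2}$, the curvature is at least $1/2L^2$ in the sense of Nakano. The $L^2$ theorem and the mean value inequality correct the sections to holomorphic ones, with an error $O(L^C\varepsilon)$.

Thus $a_{ij}=b_i^{-1}b_j$, with holomorphic $b_i=I+O(L^C\varepsilon)$. The maps $p'b_iG_i$ agree on the overlaps. Their determinant differs from that of the $G_i$ by a function close to $1$. Divide by the principal $r$-th root of this function, where $r$ is the rank. ∎

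The next lemma is in the spirit of the Weierstrass polydiscs of Binyamini and Novikov; see [Bi].

**3.2. Lemma.** *Let $\phi$ be an $L$-bounded function on the unit ball of $\mathbb C^n$ with $|\phi(0)|\ge e^{-L}$. There are $v$ with $\frac14\le|v|\le\frac12$ and $\delta=L^{-C}$ such that, in the coordinates $z=uv+y$ with $y\perp v$,*
$$|\phi|\ge e^{-L^C}\ \text{ on }A\times V,\qquad A=\{\,||u|-1|<\delta\},\quad V=\{|y|<\delta\}.$$
*The number of zeros of $\phi(\cdot,y)$ in $\mathbb D$ is independent of $y\in V$ and is at most $CL$.*

*Proof.* By Jensen's formula, the zero set $Z$ has $(2n-2)$-volume at most $CL$ in the ball of radius $0.9$. By Lelong's lower bound, its $t$-neighborhood has volume at most $CLt^2$ in the ball of radius $0.8$.

Suppose that every circle $\{uv:|u|=1\}$ with $\frac14\le|v|\le\frac12$ came within $3\delta$ of $Z$. By Fubini's theorem, the $4\delta$-neighborhood of $Z$ would have volume at least $\delta/C$. This is impossible for $\delta=L^{-2}$ and large $L$.

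Choose a circle at distance at least $3\delta$ from $Z$, and let $a\in A\times V$. Restrict $\phi$ to the line through $0$ and $a$, divide by the Blaschke product of its at most $CL$ zeros in the disc of radius $0.8$, and apply Harnack's inequality. This gives $\log|\phi(a)|\ge-CL\log(1/\delta)$. The last assertion follows from Jensen's formula and the argument principle. ∎

**3.3. Lemma.** *Let $V\subset\mathbb C^n$ be a set, and let $g(\cdot,y)$, $y\in V$, be $L$-bounded maps from neighborhoods of $\mathbb D$ to $SL_r$. Let $P:\mathbb C^*\times\mathbb C^n\to SL_r$ be a Laurent polynomial of complexity $d\ge L$ with*
$$\|P-g\|\le\varepsilon\le(de^L)^{-C}\quad\text{on }\partial\mathbb D\times V.$$
*Then there is a polynomial map $\mathbb C^{1+n}\to SL_r$ of complexity $d^C$ which is within $(de^L)^C\varepsilon$ of $g(0,y)^{-1}g(u,y)$ on $\mathbb D\times V$.*

*Proof.* In this proof, "small" means at most $(de^L)^C\varepsilon$ for $y\in V$. Let $\Pi_-$ be the projection of $L^2(\partial\mathbb D)$ onto the negative powers of $u$, and let $\Pi_+=1-\Pi_-$. As in the theory of block Toeplitz operators [Wi], put
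$$\mathcal Kb=\Pi_-\big(P\,\Pi_+(P^{-1}b)\big).$$
This operator acts on the space of vector polynomials spanned by $u^{-1},\dots,u^{-d}$, and its matrix is polynomial in $y$. It is small, because the first $P$ can be replaced by $P-g$. So $\Delta(y)=\det(I-\mathcal K)$ is a polynomial and $\Delta-1$ is small.

Define, column by column,
$$b'=-(I-\mathcal K)^{-1}\Pi_-P,\qquad b=\Pi_-(P^{-1}b'),\qquad F=P(I+b).$$
Since $\Pi_-(Pb)=b'-\mathcal Kb'=-\Pi_-P$, the matrix $F$ is polynomial in $u$. Its determinant equals $\det(I+b)$, which is $1$ plus negative powers of $u$. Hence $\det F=1$.

The matrix $b$ is small in $L^2$ and has at most $Cd$ terms. So $F-g$ is uniformly small on the circle, and therefore on $\mathbb D$.

Since $\Delta F$ is polynomial in $(u,y)$, we have
$$F(0,y)^{-1}F(u,y)=I+\Delta^{-r}\sum_{k\ge1}N_k(y)u^k$$
with polynomial $N_k$. Consequently $F(0,y)^{-1}F(\Delta(y)^ru,y)$ is a polynomial map to $SL_r$, of complexity $d^C$. By Bernstein's inequality, replacing $u$ by $\Delta^ru$ causes only a small change. ∎

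**3.4. Lemma.** *Let $g$ be an $L$-bounded map from the unit ball of $\mathbb C^n$ to $SL_r$. There is $\eta=L^{-C}$ such that, for every $M\ge L$, some polynomial map to $SL_r$ of complexity $M^C$ is within $e^{-M}$ of $g$ on $\{|z|<\eta\}$.*

*Proof.* We use induction on $n$, and may assume $g(0)=I$. Apply Lemma 3.2 to the product of the leading principal minors of $g$. On $A\times V$, Gaussian elimination writes $g$ as a product of boundedly many elementary matrices with $L^C$-bounded entries. Here the diagonal factor is decomposed by Whitehead's identity.

Truncate the Laurent–Taylor series of these entries. We obtain a Laurent polynomial map to $SL_r$, of complexity $M^C$, which is within $e^{-CM}$ of $g$ on $\partial\mathbb D\times\frac12V$. Apply Lemma 3.3, and approximate $g(0,y)$ by the induction hypothesis. ∎

**3.5. Lemma.** *Let $p$ be an $L$-bounded idempotent of size $m$ and rank $r$ on the unit ball of $\mathbb C^n$. On a ball $\{|z|<L^{-C}\}$ we have $p=\gamma\operatorname{diag}(I_r,0)\gamma^{-1}$ with a moderate map $\gamma$ to $SL_m$.*

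*Proof.* *Step 1.* Suppose $r=1$. Some diagonal entry satisfies $|p_{ii}(0)|\ge1/m$; apply Lemma 3.2 to it. The $i$-th column of $p$ is a section of the line bundle. Its divisor in $\mathbb D\times V$ is defined by a monic polynomial $W(u,y)$ in $u$, of degree at most $CL$, with roots in $\{|u|\le1-\delta\}$.

Dividing the column by $W$ gives a nowhere vanishing section $s$. Write $p=s\lambda$ with a holomorphic row $\lambda$, so that $\lambda s=1$. Both $s$ and $\lambda$ are moderate on $\partial\mathbb D\times V$, and hence on $\mathbb D\times V$.

For general $r$, apply this to $\Lambda^rp$ and rescale the ball. We obtain a holomorphic $r$-vector $\omega$ which spans $\Lambda^rE$. After increasing $L$, we have $e^{-L}\le|\omega|\le e^L$.

Call a matrix a *frame* for $\omega$ if $\omega$ is the exterior product of its columns. We show, by induction on $n$, that every holomorphic decomposable $\omega$ with these bounds has a moderate frame on a ball of radius $L^{-C}$. This proves the lemma: combine frames for $p$ and $I-p$, and rescale one column.

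*Step 2. We make $\omega$ polynomial in $u$.* Apply Lemma 3.2 to the Plücker coordinate which is largest at $0$, say the first one. It is the product of a monic polynomial $W$ of degree $d\le CL$ and a unit. The unit and its inverse are moderate, by the maximum principle. We may therefore divide $\omega$ by this unit.

Over $A\times V$, the plane of $\omega$ is the graph of a moderate matrix. Let $\psi_++\psi_-$ be its Laurent decomposition. Apply the moderate matrix $\left(\begin{smallmatrix}I&0\\-\psi_+&I\end{smallmatrix}\right)$ to $\omega$. On $A\times V$, the new $\omega$ is $W$ times the exterior product of the columns of $\left(\begin{smallmatrix}I\\\psi_-\end{smallmatrix}\right)$. So it extends to a polynomial in $u$ of degree $d$, with moderate coefficients and
$$|\omega(u,y)|\ge e^{-L^C}\max(1,|u|)^d\quad\text{on }\mathbb C\times V.\tag{3.1}$$
By induction, $\omega(0,y)$ has a frame. We may thus assume $d\ge1$.

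*Step 3. Resultants.* For linear forms $\Lambda=(\ell_1,\dots,\ell_{r+1})$ on $\mathbb C^m$, put
$$w_i=\langle\ell_i\wedge\ell_3\wedge\dots\wedge\ell_{r+1},\omega\rangle,\qquad i=1,2.$$
Let $\varrho_\Lambda(y)$ be the resultant of $w_1,w_2$, taken with formal degrees $d$. We claim that, for each $y$, there is a $\Lambda$ in the unit polydisc with $|\varrho_\Lambda(y)|\ge e^{-L^C}$.

Consider a family of linear maps $T(u)$, parametrized by one or two discs, with Lipschitz constant $e^{L^C}$. Suppose each has at least two singular values $\ge e^{-L^C}$. For fixed $u$, the set of $\ell$ in the unit ball with $|T(u)\ell|<2\eta$ has volume at most $e^{L^C}\eta^4$. It suffices to test $e^{L^C}\eta^{-2}$ values of $u$. Hence some $\ell$ satisfies $|T(u)\ell|\ge e^{-L^C}$ for all $u$.

Apply this observation in the two standard discs of $\mathbb P^1$. Contraction with a decomposable $j$-vector has $j$ singular values equal to its norm. So we can choose $\ell_{r+1},\dots,\ell_3$ successively, and then the pair $(\ell_1,\ell_2)$, in such a way that $(w_1,w_2)$ satisfies (3.1) at the given $y$.

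Rotate $(w_1,w_2)$ by an element of $SU(2)$ so that the leading coefficient of $w_2$ vanishes. Up to sign, the resultant is the $d$-th power of the leading coefficient of $w_1$, multiplied by the values of $w_2$ at the roots of $w_1$. The claim follows.

The function $\varrho_\Lambda$ has degree at most $2d$ in each coordinate of $\Lambda$. By interpolation at roots of unity, there are $L^C$ fixed values $\Lambda_i$ whose resultants satisfy $\max_i|\varrho_i|\ge e^{-L^C}$ on $V$. Skoda's theorem gives moderate $c_i$ with $\sum\varrho_ic_i=1$ on $\frac12V$.

*Step 4. Patching* (compare [Su]). Fix one resultant $\varrho\not\equiv0$. Write $\varrho=\alpha_1w_1+\alpha_2w_2$, with polynomials $\alpha_i$ in $u$. Let $R(u)$ be the matrix with rows $\alpha_1\ell_1+\alpha_2\ell_2,\ell_3,\dots,\ell_{r+1}$.

The signed contractions of $\omega$ with $r-1$ of these rows form the columns of a matrix $S(u)$. They lie in the plane of $\omega(u)$, their exterior product is $\varrho^{r-1}\omega(u)$, and $RS=\varrho I$. If $u'-u''$ is a multiple of $\varrho$, then
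$$I+\varrho^{-1}\big(S(u')-S(u'')\big)R(u'')$$
is holomorphic. On the plane of $\omega(u'')$ it equals $\varrho^{-1}S(u')R(u'')$. So it maps frames for $\omega(u'')$ to frames for $\omega(u')$.

Apply this successively to $u_i=u\sum_{j\le i}\varrho_jc_j$. A product of $L^C$ moderate matrices then carries the frame for $\omega(0,y)$ to a frame for $\omega(u,y)$. ∎

**3.6. Lemma.** *Let $\Pi$ be a polyhedron of size $L$ without discs, and let $y_0$ be a vector in a fixed representation of $SL_r$. Let $y$ be a map on $(\Pi\times[0,1])_{1/L}$. Suppose that on each ball of radius at most $1/L$ in this set, $y=\gamma y_0$ with an $L$-bounded map $\gamma$ to $SL_r$.*

*Then, for each $M\ge L$, there is a polynomial map $P$ to $SL_r$ of complexity $M^C$ such that, on $\Pi_{M^{-C}}$,*
$$\|P\|\le e^{L^C},\qquad|P\,y(\cdot,0)-y(\cdot,1)|\le e^{-M}.$$
*In particular, an $L$-contractible map to $SL_r$ near $\Pi$ is within $e^{-M}$ of such a polynomial map.*

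*Proof.* Let $K$ be the set of real points of $\Pi_{1/2L}$, and let $M'\ge M$ be a number to be fixed at the end. By Lemma 3.4, there is $\eta=L^{-C}$, independent of $M'$, with the following property. On the $\eta$-ball about any point of $K\times[0,1]$, the map $\gamma$ is within $e^{-M'}$ of a polynomial map to $SL_r$ of complexity $M'^C$.

Partition $[-4L,4L]^n$ into $J\le L^C$ cubes $Q_j$ of diameter less than $\eta/10$. Let $b_j$ be the sum of the Bernstein polynomials with nodes in $Q_j$. Put $T=\lceil10/\eta\rceil$ and
$$\tau_{\nu j}=(\nu+b_1+\dots+b_j)/T,\qquad0\le\nu<T,\quad0\le j\le J.$$
If some $x_j\in K$ is within $\eta/5$ of $Q_j$, let $P_{\nu j}$ be the approximant at $(x_j,\nu/T)$. Otherwise let $P_{\nu j}=I$. Let $P$ be the product, in decreasing lexicographic order, of
$$F_{\nu j}(x)=P_{\nu j}(x,\tau_{\nu j}(x))\,P_{\nu j}(x,\tau_{\nu,j-1}(x))^{-1}.$$

Choose the Bernstein degree $k=M'^C$ large, and then $\delta=M'^{-C}$ small. For $x\in\Pi_\delta$ we have
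$$\|F_{\nu j}\|\le e^{CL},\qquad|F_{\nu j}\,y(x,\tau_{\nu,j-1})-y(x,\tau_{\nu j})|\le e^{CL-M'}.$$
Indeed, if $x$ is within $\eta/10$ of $Q_j$, both arguments lie in the ball of approximation. Otherwise $b_j(x)$ is negligible by (2.1).

Hence $\|P\|\le e^{CLJT}$, and the total error is at most $JTe^{CLJT-M'}$. Take $M'=M+L^C$. For the last assertion, let $SL_r$ act on matrices by left multiplication. ∎

## 4. Approximation on polyhedra

**4.1. Proposition.** *Let $B$ be a box of size $L$ and $g:B_{1/L}\to SL_r$ an $L$-bounded map. Then $g$ is within $e^{-L}$, near $B$, of a polynomial map to $SL_r$ of complexity $L^C$.*

*Proof.* We use induction on the number of discs, allowing any number of real variables. If there is no disc, fix $x_0\in B$ and apply Lemma 3.6 to $g(x_0+t(x-x_0))$.

Otherwise, after a translation, $B=\{|u|\le R\}\times B'$. Put $R'=R+1/2L$ and make the disc $\{|u|\le R'\}$ real. By induction, $g(x+iy,z')$ is within $e^{-CL}$ of a polynomial map of complexity $L^C$. Substitute
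$$x=(u+R'^2/u)/2,\qquad y=(u-R'^2/u)/2i.$$
This gives a Laurent approximant on $\{|u|=R'\}\times B'_\delta$. Apply Lemma 3.3, and approximate $g(0,z')$ by induction. ∎

**4.2. Definition.** A bundle $E_0$ of finite order on $X$ has the **approximation property** if the following holds. Let $\chi:\mathcal D\to X$ be holomorphic on an open set $\mathcal D\subset\mathbb C^n$, with $|\chi|\le L$. Let $\Pi$ be a polyhedron of size $L$ with $\Pi_{1/L}\subset\mathcal D$. Then, for every $L$-contractible section $g$ of $SL(\chi^*E_0)$ near $\Pi$, there is a holomorphic section $P$ of $SL(\chi^*E_0)$ *on all of $\mathcal D$* with
$$\log\|P(\xi)\|\le(L+|\xi|)^C\ \text{ on }\mathcal D,\qquad\|P-g\|\le e^{-L}\ \text{ near }\Pi.$$

The next proposition turns an approximate real-analytic extension of an isomorphism into an approximate holomorphic extension.

**4.3. Proposition.** *Let $\Omega$ be a polyhedron of size $L$ with $q_0$ functions. Let $\Pi$ be obtained from it by adding $q\ge1$ functions $f=(f_1,\dots,f_q)$, each holomorphic and bounded by $L$ on $\Omega_{1/L}$.*

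*Let $E=\chi^*E_0$, where $\chi:\Omega_{1/L}\to X$ is holomorphic, $|\chi|\le L$, and $E_0$ has the approximation property for polyhedra with fewer than $q_0+q$ functions. Let $E'$ be a bundle on $\Omega_{1/L}$ with $\|p'\|\le\mu\le e^L$. All isomorphisms below induce one fixed holomorphic isomorphism $\det E\to\det E'$.*

*Let $g:E\to E'$ be a holomorphic isomorphism on $\Pi_{1/L}$. Let $\widehat G:\pi^*E\to\pi^*E'$ be an $L$-bounded isomorphism on $\Omega^{\mathbb R}_{1/2L}$ with*
$$\widehat G\approx_\varepsilon g\circ\pi\ \text{ on }\Pi^{\mathbb R}_{1/2L},\qquad e^{-L}\le\varepsilon\le(\mu L)^{-C}.$$
*Then there is a moderate isomorphism $G$ near $\Omega$ with $G\approx_{\varepsilon'}g$ near $\Pi$, where $\varepsilon'=(\mu L)^C\varepsilon$.*

*Proof.* Write $\approx$ for $\approx_{\varepsilon'}$ with any $\varepsilon'$ of the stated form. We can restore the discs one at a time. So assume that $\widehat G$ is given near the polyhedron $\Omega'$ in which only one disc, with coordinate $u=x+iy$, has been made real. Write $z=(u,z')$ and $\xi=(x,y,z')$.

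Translation by multiples of $e=(1,i,0)$ preserves $\pi$. Hence
$$G(\xi,s)=\widehat G(\xi+se)$$
is a moderate isomorphism near $\Omega'\times\{0\}$. Let $\Omega'_j$ be $\Omega'$ with $f_1,\dots,f_j$ added. Near $\Omega'_q\times\{0\}$ we have $G(\xi,s)\approx G(\xi,0)$, since both are close to $g(\pi\xi)$. Introduce new variables $w\in\mathbb D^q$.

*Step 1. There is a holomorphic section $Q(\xi,w,s)$ of $SL(E)$, defined whenever $\pi\xi\in\Omega_{1/L}$ and moderate when its arguments are bounded by $L^C$, such that*
$$Q(\xi,f(\pi\xi),s)=\mathrm{id},\qquad G(\xi,0)\,Q(\xi,w,s)\approx G(\xi,s)\ \text{ near }\Omega'\times\mathbb D^q\times\{0\}.\tag{4.1}$$

We construct $Q=Q_1\cdots Q_q$ from right to left. Each $Q_j$ will equal $\mathrm{id}$ when $s=0$ and when $w_j=f_j$. Suppose that $G_j=G\,Q_q^{-1}\cdots Q_{j+1}^{-1}$ satisfies
$$G_j(\xi,w,s)\approx G(\xi,0)\quad\text{near }\Omega'_j\times\mathbb D^q\times\{0\}.\tag{4.2}$$
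Put $v=w_j-f_j$ and choose $\eta=L^{-C}$ small. On $(\Omega'_{j-1}\times\mathbb D^q)_\eta\times\{|\tau|<\eta^2\}$, consider the two isomorphisms
$$G(\xi,0)\ \text{ on }\{|v|<2\eta\},\qquad G_j(\xi,w,\tau/v)\ \text{ on }\{|v|>\eta\}.$$
Where $|v|<2\eta$ we have $|f_j|<1+3\eta$, so (4.2) applies. Lemma 3.1 gives a single moderate isomorphism $Z(\xi,w,\tau)$ close to both.

The section $Z(\xi,w,0)^{-1}Z(\xi,w,\tau)$ is contractible, by scaling $\tau$. Its polyhedron has $q_0+j-1$ functions. Let $P$ be a global approximant, normalized so that $P(\xi,w,0)=\mathrm{id}$, with an error so small that $Z(\xi,w,0)P\approx Z$. Put $Q_j=P(\xi,w,vs)$. Near $\Omega'_{j-1}\times\mathbb D^q\times\{0\}$ we get
$$G(\xi,0)\,Q_j\approx Z(\xi,w,0)\,P(\xi,w,vs)\approx Z(\xi,w,vs)\approx G_j(\xi,w,s).$$
The last relation holds by construction if $|v|>\eta$, and by (4.2) if $|v|<2\eta$. Thus (4.2) holds for $j-1$. For $j=0$ it is (4.1).

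*Step 2. There is a moderate isomorphism $Y(z,w)$ near $\Omega\times\mathbb D^q$ with $Y(z,f(z))\approx g(z)$ near $\Pi$.*

For real $a$, put $\iota_a(u,z')=(a,-i(u-a),z')$. Then
$$\pi\circ\iota_a=\mathrm{id},\qquad\iota_{a+s}=\iota_a+se.$$
Choose $\sigma=L^{-C}$ small compared with the neighborhood in (4.1). Cover $(\Omega\times\mathbb D^q)_\sigma$ by the $L^C$ strips $U_\nu=\{|\operatorname{Re}u-\nu\sigma|<\sigma\}$. On $U_\nu$, the map $\iota_{\nu\sigma}$ takes values in $\Omega'_{3\sigma}$. Put
$$G^\nu=\widehat G\circ\iota_{\nu\sigma},\qquad Q^\nu(z,w)=Q(\iota_{\nu\sigma}z,w,\sigma).$$
The isomorphism $G^\nu$ is defined on $U_\nu$, whereas $Q^\nu$ is defined and moderate on all of $(\Omega\times\mathbb D^q)_\sigma$. By (4.1), $G^\nu Q^\nu\approx G^{\nu+1}$ on $U_\nu\cap U_{\nu+1}$. Now put
$$Y^\nu=G^\nu Q^\nu Q^{\nu+1}Q^{\nu+2}\cdots\quad\text{on }U_\nu,$$
the product ending with the last strip. It has $L^C$ factors and is therefore moderate.

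Since $\approx$ is invariant under right multiplication, $Y^\nu\approx Y^{\nu+1}$. Lemma 3.1 gives $Y$ with $Y\approx Y^\nu$ for all $\nu$. On the graph $w=f(z)$, every $Q^\nu$ is exactly the identity. Hence $Y\approx G^\nu\approx g$ there.

*Step 3.* The section $Y(z,0)^{-1}Y(z,w)$ is contractible near $\Omega\times\mathbb D^q$, by scaling $w$. Approximate it by a section $P$ defined for all $w\in\mathbb C^q$. Then $G(z)=Y(z,0)P(z,f(z))$ has the required properties. ∎

**4.4. Theorem.** *An $L$-contractible map to $SL_r$ near a polyhedron $\Pi$ of size $L$ is within $e^{-L}$, near $\Pi$, of a polynomial map to $SL_r$ of complexity $L^C$. In particular, trivial bundles have the approximation property.*

*Proof.* We use induction on the number of functions, starting from Proposition 4.1. Let $\Omega$ be $\Pi$ without its last function, and let $H$ be a contracting homotopy for the given map $g$.

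The map $H$ is itself contractible, by scaling $t$. By Lemma 3.6, $H\circ\pi$ is within $e^{-CL}$ of a polynomial map near $(\Pi\times[0,1])^{\mathbb R}$. By the induction hypothesis, Proposition 4.3 applies with $\mu=1$. It gives a moderate map $G$ near $\Omega\times[0,1]$ which is within $e^{-CL}$ of $H$ near $\Pi\times[0,1]$.

The map $G(\cdot,1)G(\cdot,0)^{-1}$ approximates $g$ and is contractible near $\Omega$. Apply the induction hypothesis to it. ∎

## 5. Approximation of automorphisms of nontrivial bundles

We begin with a reduction. Let $H$ be a contracting homotopy for $g$, and let $T\le L^C$ be given. For an integer $J\ge4LT$, put
$$g_\nu(\xi,t)=H\big(\xi,(\nu+t)/J\big)\,H(\xi,\nu/J)^{-1},\qquad0\le\nu<J.$$
Then $g$ is the product of the $g_\nu(\cdot,1)$, and it suffices to approximate each factor within $e^{-L^C}$. So, when verifying Definition 4.2, we may assume that
$$g=g(\cdot,1),\quad\text{where }g(\xi,t)\text{ is moderate near }\Pi\times T\mathbb D\text{ and }g(\xi,0)=\mathrm{id}.\tag{5.1}$$

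**5.1. Proposition.** *Algebraic vector bundles have the approximation property.*

*Proof.* Let $E$ be algebraic of rank $r$. There are finitely many regular functions $\Delta_i$ without common zeros, and regular homomorphisms $\sigma_i:\mathbb C^r\to E$ and $\sigma_i':E\to\mathbb C^r$, such that both compositions are multiplication by $\Delta_i$. Choose regular $c_i$ with $\sum c_i\Delta_i^2=1$, and put $b_i=\sum_{j\le i}c_j\Delta_j^2$.

Pull all these data back by $\chi$. They are then bounded by $L^C$, and not merely by $e^{L^C}$. So we can choose $T$ in (5.1) large enough for all the following expressions. Omitting $\xi$ from the notation, $g(1)$ is the product, in decreasing order, of the factors $g(b_i)g(b_{i-1})^{-1}$. Put
$$h_i(\tau)=I+\sigma_i'\,\frac{g(b_{i-1}+\Delta_i\tau)-g(b_{i-1})}{\Delta_i}\,g(b_{i-1})^{-1}\sigma_i,$$
with $\tau$ in a disc of radius $L^C\ge2\sup|c_i\Delta_i|$.

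The difference quotient is holomorphic and moderate. Where $\Delta_i\ne0$, the matrix $h_i(\tau)$ is conjugate to $g(b_{i-1}+\Delta_i\tau)g(b_{i-1})^{-1}$. Where $\Delta_i=0$, it is unipotent. Thus $h_i$ takes values in $SL_r$. It is contractible, since $h_i(0)=I$.

By Theorem 4.4, $h_i$ has a polynomial approximant $P_i(\xi,\tau)$, which we normalize so that $P_i(\xi,0)=I$. Then
$$F_i=\mathrm{id}+\sigma_i\,\frac{P_i(\xi,c_i\Delta_i)-I}{\Delta_i}\,\sigma_i'$$
is a holomorphic section of $SL(\chi^*E)$ on $\mathcal D$, with the required growth. With $h_i$ in place of $P_i$, this formula gives $g(b_i)g(b_{i-1})^{-1}$. By the Schwarz lemma in $\tau$, the section $F_i$ approximates this factor. The product of the $F_i$ is the required section. ∎

**5.2. Proposition.** *Let $E_0$ be a bundle of finite order on a smooth affine variety $Y$, and let $\varphi$ be an automorphism of $E_0$ of finite order.*

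(a) *There are a bundle $E$ of finite order on $Y\times\mathbb C^*$ and holomorphic isomorphisms $\Theta(y,\zeta):E_0(y)\to E(y,e^\zeta)$ such that*
$$\Theta(y,\zeta+2\pi i)=\Theta(y,\zeta)\varphi(y),\qquad\log\|\Theta^{\pm1}\|\le(2+|y|+|\zeta|)^C.$$

(b) *If $E_0$ has the approximation property, then so does $E$.*

*Proof.* (a) Let $E_0$ be the image of $p$. The matrix
$$\tilde\varphi=\operatorname{diag}(\varphi+I-p,\ \varphi^{-1}+I-p)$$
commutes with $\tilde p=\operatorname{diag}(p,0)$. By Whitehead's identity, it is a product of unipotent block triangular matrices. Multiplying their off-diagonal blocks by $t$ gives a matrix $W(y,t)$ of determinant $1$, polynomial in $t$, with $W(y,0)=I$ and $W(y,1)=\tilde\varphi$. Put
$$s(\zeta)=\frac1{\sqrt\pi}\int_{-\infty}^{-i\zeta}e^{-x^2}dx,\qquad W_n=W\big(y,s(\zeta+2\pi in)\big),$$
and let
$$G=\lim_{n\to\infty}W_{-n}\cdots W_n\,\tilde\varphi^{-n}.$$

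The function $s$ differs by at most $e^{(\operatorname{Re}\zeta)^2-(\operatorname{Im}\zeta)^2}$ from $0$ in the lower half-plane, and from $1$ in the upper half-plane. Passing from $n$ to $n+1$ multiplies the product by $W_{-n-1}$ on the left and by $\tilde\varphi^nW_{n+1}\tilde\varphi^{-n-1}$ on the right. Both factors are within $2^{-n}$ of $I$ once $n\ge(2+|y|+|\zeta|)^C$.

Hence the limit exists, $\log\|G^{\pm1}\|\le(2+|y|+|\zeta|)^C$, and $G(y,\zeta+2\pi i)=G(y,\zeta)\tilde\varphi$. The idempotent $G\tilde pG^{-1}$ is periodic in $\zeta$. It defines $E$, and $\Theta$ is the restriction of $G$ to $E_0$.

(b) Write $\chi=(y,a)$, where $|y|,|a|^{\pm1}\le L$. Put $\ell=1+\log L$ and
$$\varsigma(\zeta)=c\int_{-\infty}^{-i\zeta/\ell}e^{-\cosh x}dx,$$
where $c$ makes the integral over $\mathbb R$ equal to $1$. On the strip $|\operatorname{Re}\zeta|\le\ell$, this function is bounded by an absolute constant $T$. As $\operatorname{Im}\zeta\to-\infty$ or $+\infty$, it tends to $0$ or $1$ respectively, with an error at most
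$$C\exp\big(-e^{|\operatorname{Im}\zeta|/\ell}/C\big).\tag{5.2}$$
Assume (5.1) with this $T$.

Let $\widetilde\Pi$ be the polyhedron $\Pi\times\{|\zeta|\le L\}$ with the three additional functions
$$e^{(\zeta-\ell)/L},\qquad e^{(-\zeta-\ell)/L},\qquad2(e^\zeta/a-1).$$
It has size $L^C$. Near $\widetilde\Pi$, the function $\zeta^*=\zeta-\log(e^\zeta/a)$ is a holomorphic logarithm of $a$. Therefore
$$\Theta(y,\zeta^*)^{-1}\,g(\xi,t)\,\Theta(y,\zeta^*)$$
is a contractible section of $SL(y^*E_0)$ near $\widetilde\Pi\times T\mathbb D$. Let $P(\xi,\zeta,t)$ be an approximant on $\mathcal D\times\mathbb C^2$, with a sufficiently small error $e^{-L^C}$.

For $\xi\in\mathcal D$, let $\zeta_n=\log a(\xi)+2\pi in$ and $t_n=\varsigma(\zeta_n)$. Define
$$F_n=\Theta(y,\zeta_n)\,P(\xi,\zeta_n,t_n)\,P(\xi,\zeta_n,t_{n-1})^{-1}\,\Theta(y,\zeta_n)^{-1},\qquad F=\cdots F_1F_0F_{-1}\cdots.$$
By (5.2) and Cauchy's inequalities,
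$$\|F_n-\mathrm{id}\|\le\exp\big((L+|\xi|+|\zeta_n|)^C-e^{|\operatorname{Im}\zeta_n|/\ell}/C\big).\tag{5.3}$$
So the product converges locally uniformly. The factors with $|\zeta_n|>C\ell\log(L+|\xi|)$ contribute a bounded amount, and hence $\log\|F\|\le(L+|\xi|)^C$.

Another branch of $\log a$ only shifts the index $n$. Thus $F$ is a single-valued holomorphic section of $SL(\chi^*E)$ on $\mathcal D$.

Now let $\xi$ be near $\Pi$. By (5.3), the factors with $|\zeta_n|>L$ are negligible, because $e^{L/\ell}$ exceeds every power of $L$. Each of the at most $L$ remaining factors approximates $g(\xi,t_n)g(\xi,t_{n-1})^{-1}$. These expressions telescope, and by (5.2) their product approximates $g(\xi,1)$. ∎

## 6. Proof of Theorem 1.5

Put $X_R=\{z\in X:|z|<R\}$. A quantity is *polynomially bounded* if it is at most $(2+|z|)^C$.

**6.1. Tubes and a deformation.** We use standard semialgebraic geometry [BCR]. Let $h=(h_1,\dots,h_c)$ generate the ideal of $X$. A *tube* is a set
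$$\{z\in\mathbb C^N:|h(z)|<\epsilon(1+|z|^2)^{-k}\}.$$
Tubes are pseudoconvex. By the Łojasiewicz inequality, each tube contains a set $\{\operatorname{dist}(z,X)<(2+|z|)^{-C}\}$, and each such set contains a tube. An algebraic splitting of the normal bundle and the inverse function theorem give a tube $U$ and a holomorphic retraction $\rho:U\to X$ with $|\rho(z)-z|\le1$.

By Hardt's triviality theorem, there is a continuous semialgebraic homotopy $\Psi:X\times[0,1]\to X$ such that $\Psi(z,0)=z$, $|\Psi(z,t)|\le|z|$, and $\Psi(X,1)$ is bounded. Moreover, $X_R\subset X$ is a homotopy equivalence for large $R$.

Extend $\Psi$ to a continuous semialgebraic map $\mathbb R^{2N}\times\mathbb R\to\mathbb C^N$. By Efroymson's theorem, it can be approximated by a Nash map $\widetilde\Psi$ within any positive continuous semialgebraic function. After adding $z-\widetilde\Psi(z,0)$, we have $\widetilde\Psi(z,0)=z$. By the Artin–Mazur description and the inverse function theorem, a Nash map extends holomorphically, with polynomial growth, to a set $\{|\operatorname{Im}\xi|<(2+|\xi|)^{-C}\}$.

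Thus $\Phi=\rho\circ\widetilde\Psi$ is a holomorphic map to $X$. It is defined at all points of $\mathbb C^{2N}\times\mathbb C$ within $(2+|\xi|)^{-C}$ of the real set $X\times[0,1]$. For some $R_0\ge3$ it satisfies
$$\Phi(\xi,0)=\rho(\pi\xi),\qquad|\Phi(\xi,t)|\le|\xi|+3,\qquad|\Phi(\xi,t)|<R_0\ \text{ if }|t-1|<(2+|\xi|)^{-C}.\tag{6.1}$$
We take $R_0$ so large that $X_R\subset X$ is a homotopy equivalence for all $R\ge R_0$.

The case of line bundles is classical [CG]. We include a proof for our notion of finite order.

**6.2. Lemma.** *A nowhere vanishing continuous section of a line bundle of finite order is homotopic to a nowhere vanishing holomorphic section $\omega$ for which $\big|\log|\omega|\big|$ is polynomially bounded.*

*Proof.* Apply Lemma 3.5 to the pull-back of the idempotent by $\rho$. This gives holomorphic frames $s_\alpha$ on balls of radius $(2+|z|)^{-C}$ about the points of $X$, with $\big|\log|s_\alpha|\big|$ polynomially bounded.

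Choose a partition of unity $\chi_\alpha$, supported in the balls of half the radius, with polynomially bounded first and second derivatives. Define a metric by
$$\log|e|_*=\sum\chi_\alpha\log|e/s_\alpha|.$$
The functions $\log|s_\alpha/s_\beta|$ are pluriharmonic, so their derivatives are polynomially bounded. Hence the curvature of this metric is polynomially bounded. So is $\big|\log(|e|_*/|e|)\big|$.

Let $\tau_0$ be a smooth unit section in the given homotopy class. Let $\tau(z)$ be the parallel transport of $\tau_0(\Phi(z,1))$ back along the path $\Phi(z,\cdot)$. The connection form $\beta$ of $\tau$ is the pull-back of that of $\tau_0$ from a compact set, plus an integral of the curvature along $\Phi$. It is therefore polynomially bounded.

Solve $\bar\partial\psi=\rho^*\beta^{0,1}$ on a smaller tube, in $L^2$ with a weight $(1+|z|^2)^{-C}$. Interior estimates show that $\psi$ is polynomially bounded on $X$. Put $\omega=e^{-\psi}\tau$. ∎

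**6.3. Lemma.** *Let $E,E'$ be bundles of finite order and rank $r$, where $E$ has the approximation property. Let $\vartheta:\det E\to\det E'$ be an isomorphism of finite order. Put $A=4\sqrt N$, and let $R_0\le R\le R'\le L$.*

*For every $L$-bounded isomorphism $g:E\to E'$ on $X_{AR}$ with $\det g=\vartheta$, there is an $L^C$-bounded isomorphism $G$ on $X_{R'}$ with $\det G=\vartheta$ and $\|G-g\|\le e^{-L}$ on $X_R$.*

*Proof.* Let $\Omega$ be the polydisc of radius $R'$ with the functions $h_i/\eta$. Here $\eta=L^{-C}$ is so small that $\rho$ is defined near $\Omega$ and $\Phi$ is defined near $\Omega^{\mathbb R}\times[0,1]$. Let $\Pi$ be $\Omega$ with the additional functions $z_j/R$. Pull back $E,E',\vartheta$ and $g$ by $\rho$. We construct the isomorphism $\widehat G$ required in Proposition 4.3.

Write $p_t=p(\Phi(\xi,t))$. By Lemma 3.5, we can apply Lemma 3.6 to the conjugation action and the homotopy $\lambda\mapsto p_{\lambda t}$. After normalization, we obtain a moderate invertible matrix $P(\xi,t)$ near $\Omega^{\mathbb R}\times[0,1]$ with
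$$P(\xi,0)=I,\qquad\|Pp_0P^{-1}-p_t\|\le e^{-M}.$$
The bound for $P$ is independent of $M$. So, for a suitable $M=L^C$, the map $T=p_tPp_0$ is a moderate isomorphism $E(\Phi(\xi,0))\to E(\Phi(\xi,t))$. It equals the identity for $t=0$. Construct $T'$ for $E'$ in the same way.

Define a nowhere vanishing function $\theta(\xi,t)$ by
$$(\det T')^{-1}\,\vartheta(\Phi(\xi,t))\,\det T=\theta\cdot\vartheta(\Phi(\xi,0)).$$
Since $\theta(\xi,0)=1$, it has an $r$-th root equal to $1$ for $t=0$. Wherever $\Phi(\xi,t)\in X_{AR}$, put
$$F(\xi,t)=\theta^{-1/r}\,T'^{-1}g(\Phi(\xi,t))\,T.$$
This is a moderate isomorphism with determinant $\vartheta$, and $F(\xi,0)=g(\rho\pi\xi)$.

Let $R_1=2\sqrt NR$, and let $\kappa$ be the sum of the Bernstein polynomials with nodes $|\alpha|\ge R_1+1$. Let $L_1$ be a large power of $L$. By (2.1), we can choose the degree $L_1^C$ and a neighborhood of width $L_1^{-C}$ on which:

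- $\kappa$ is within $1/L_1$ of $[0,1]$;
- $|\kappa|\le e^{-L_1}$ for $|\xi|\le R_1$;
- $|\kappa-1|\le e^{-L_1}$ for $|\xi|\ge R_1+2$.

By (6.1), $\Phi(\xi,\kappa(\xi))\in X_{AR}$ for all $\xi$ near $\Omega^{\mathbb R}$. So $\widehat G(\xi)=F(\xi,\kappa(\xi))$ is defined and moderate there. Near $\Pi^{\mathbb R}$, Cauchy's inequality in $t$ gives $\widehat G\approx_\varepsilon g\circ\pi$ with $\varepsilon=e^{-L_1/2}$.

The bound $\mu\le e^{L^C}$ for $p'$ does not depend on $L_1$. Hence $(\mu L_1)^C\varepsilon\le e^{-L_1/4}$ if the power $L_1$ is large enough. Apply Proposition 4.3 and restrict the result to $X_{R'}$. ∎

**6.4. Proposition.** *Let $E,E'$ be bundles of finite order, and suppose that $E$ has the approximation property. Then every continuous isomorphism $E\to E'$ is homotopic to one of finite order.*

*Proof.* By Grauert's theorem [Gra], we may assume that the given isomorphism $g$ is holomorphic. By Lemma 6.2, $\det g=e^\psi\vartheta$, where $\psi$ is holomorphic and $\vartheta$ is an isomorphism of finite order. Replace $g$ by $e^{-\psi/r}g$.

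Let $C\ge2$ be the exponent in Lemma 6.3, and assume $R_0\ge A$. Put $R_{k+1}=R_k^C$ and $L_k=R_k^b$. Choose $b\ge2C$ so large that $G_0=g$ is $L_0$-bounded on $X_{AR_0}$. Then
$$L_k\ge AR_{k+1},\qquad L_k^C=L_{k+1}.$$
Lemma 6.3 successively gives $L_k$-bounded isomorphisms $G_k$ on $X_{AR_k}$, with determinant $\vartheta$ and
$$\|G_{k+1}-G_k\|\le e^{-L_k}\quad\text{on }X_{R_k}.$$

They converge to a holomorphic isomorphism $G$ with $\det G=\vartheta$. If $R_{k-1}\le|z|<R_k$, then
$$\log\|G(z)\|\le L_k+1\le|z|^{bC}+1.$$
So $G$ has finite order, and by Cramer's rule so has $G^{-1}$.

For large $b$, the isomorphism $G$ is so close to $g$ on $X_{R_0}$ that the two are homotopic there. Since $X_{R_0}\subset X$ is a homotopy equivalence, they are homotopic on $X$. ∎

*Proof of Theorem 1.5.* We claim that $\mathcal E$ is represented by a bundle of finite order with the approximation property. Both properties are preserved by regular pull-backs. So we may assume $X=Y\times(\mathbb C^*)^k$, and we use induction on $k$. For $k=0$, the claim is Proposition 5.1.

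For $k\ge1$, write $X=Y'\times\mathbb C^*$, and let $E_0$ be a representative of $\mathcal E|_{Y'\times\{1\}}$ given by the induction hypothesis. Topologically, $\mathcal E$ is the mapping torus of a continuous automorphism $\varphi$ of $E_0$, and it depends only on the homotopy class of $\varphi$. By Proposition 6.4, we can choose $\varphi$ of finite order. Proposition 5.2 then proves the claim, and with it (a).

For (b), let $E_*$ be the representative just constructed, and let $g:E\to E'$ be a continuous isomorphism. By Proposition 6.4, there is an isomorphism $G:E_*\to E$ of finite order. By the same proposition, $gG$ is homotopic to an isomorphism $G':E_*\to E'$ of finite order. Then $G'G^{-1}$ has finite order and is homotopic to $g$. ∎

Algebraic bundles are admissible, and so are all bundles on $\mathbb C^m\times(\mathbb C^*)^k$. This proves Corollaries 1.6 and 1.7.

## 7. Proof of Theorem 1.3

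(i) Since the number of eigenvalues is constant, the reduced variety
$$\Sigma=\{(z,\lambda)\in X\times\mathbb C:\det(\lambda-A(z))=0\}$$
is a finite unramified covering of $X$. In particular, it is smooth and affine. By Jordan stability,
$$K_j=\ker(A(z)-\lambda)^j\qquad\text{and}\qquad K_j'=K_{j-1}+(A(z)-\lambda)K_{j+1}$$
are algebraic vector bundles on each component of $\Sigma$. Let $E_j(A)$ be an algebraic complement of $K_j'$ in $K_j$. If $A$ has size $n$, the construction of the Jordan form gives
$$\mathbb C^n=\bigoplus_{\lambda}\ \bigoplus_j\ \bigoplus_{0\le i<j}(A(z)-\lambda)^iE_j(A)(z,\lambda).$$
The projections onto these summands are regular on $\Sigma$. Define $E_j(B)$ in the same way.

A continuous similarity induces continuous isomorphisms of the quotients $K_j/K_j'$. By Corollary 1.6, there are isomorphisms $G_j:E_j(B)\to E_j(A)$ of finite order. Define $H(z)$ by
$$H(z)(B(z)-\lambda)^ie=(A(z)-\lambda)^iG_j(z,\lambda)e,\qquad e\in E_j(B)(z,\lambda),\quad0\le i<j.$$
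Then $HB=AH$. The matrix $H(z)$ is the sum, over the fibre of $\Sigma\to X$, of the values of a matrix of finite order on $\Sigma$. Since $|\lambda|\le\|A(z)\|$, it has finite order on $X$. The same applies to $H^{-1}$.

(ii) The spectral projections are polynomials in $A$, respectively $B$, with constant coefficients. So the eigenspaces form bundles of finite order, and corresponding ones are topologically isomorphic. Apply Corollary 1.7 to each eigenvalue and add the resulting isomorphisms. ∎

## 8. A counterexample

Neither Guralnick's theorem nor Theorem 1.2 remains true if one simply requires all holomorphic matrices to have finite order.

Let $f(z)=\sin\pi z$, and let $g$ be the canonical product of genus one with the zeros $n+\exp(-e^{|n|})$, $n\in\mathbb Z$. Put
$$A=\begin{pmatrix}0&f&g\\0&0&0\\0&0&0\end{pmatrix},\qquad B=\begin{pmatrix}0&1&0\\0&0&0\\0&0&0\end{pmatrix}.$$

**8.1. Proposition.** *$A$ and $B$ have finite order, are Jordan stable, and are holomorphically similar on $\mathbb C$. They are not similar with finite order.*

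*Proof.* Since $f$ and $g$ have no common zero, $(f,g)$ is the first row of an entire matrix $S$ of determinant $1$. Conjugation by $\operatorname{diag}(1,S)$ gives a holomorphic similarity.

The entries of similar matrices generate the same ideal. A similarity with finite order would therefore give $uf+vg=1$, with $u$ and $v$ of finite order. Then $v(n)=1/g(n)$ for all $n\in\mathbb Z$. But $|g(n)|\le\exp\big(C(1+n^2)-e^{|n|}\big)$, so $v$ cannot have finite order. ∎
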